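# The global parametrix and Jacobi inversion beyond the Parreau–Widom condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijlaars and Mo solved the model Riemann–Hilbert problem on a finite union of intervals by showing that a period map from divisors to phases is bijective. The Sodin–Yuditskii theory extends this inversion to infinitely many gaps, but requires the critical values $h_j$ of the Green function to be summable. That condition forces the set to have positive length. We prove that, for almost every choice of phases, the inversion holds on every uniformly perfect compact subset of $\mathbb R$, including the middle-third Cantor set. On these sets the finite-gap parametrices converge in measure to a solution of the infinite-gap problem. On an arbitrary regular compact set they are bounded in measure if and only if $\sum h_j^2<\infty$.

## 1. Introduction

Let $E=[a,b]\setminus\bigcup_{j\ge1}G_j$ be a compact set with convex hull $[a,b]$ and gaps $G_j=(l_j,r_j)$. We assume that $E$ is regular for the Dirichlet problem. In particular, it has no isolated points. Let $g(z,x)$ be the Green function of $\overline{\mathbb C}\setminus E$, and put
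$$g(z)=g(z,\infty),\qquad h_j=\max_{G_j}g,\qquad U=\overline{\mathbb C}\setminus[a,b].$$
Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\lambda$ be Haar measure on $\mathbb T^{\mathbb N}$. Given phases $\beta\in\mathbb T^{\mathbb N}$, the *model problem* asks for a $2\times2$ matrix function $M$, analytic in $U$, with $M(\infty)=I$ and
$$M_+=M_-\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ \text{a.e. on }E,\qquad
M_+=M_-\begin{pmatrix}e^{-2\pi i\beta_j}&0\\0&e^{2\pi i\beta_j}\end{pmatrix}\ \text{on }G_j. \tag{1.1}$$

### Previous results

Let $E_n=[a,b]\setminus\bigcup_{j\le n}G_j$. On $E_n$ the problem has a unique solution $M_n(z;\beta)$ with at most fourth-root singularities, and $\det M_n=1$ [DKMVZ]. Kuijlaars and Mo [KM] derived this from the bijectivity of a period map. They also showed by compactness that, for fixed $n$, the solution is bounded uniformly in $\beta$ away from the endpoints. There are extensions to quasi-permutation jumps [Ko] and to unitary matrix phases [La], both in finite genus.

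For infinitely many gaps, the strongest inversion theorems I know assume the Parreau–Widom condition $\sum h_j<\infty$.

* Sodin and Yuditskii [SY] proved that the period map, or Abel map, is a homeomorphism if the Direct Cauchy Theorem also holds. This covers homogeneous sets.
* Volberg and Yuditskii [VY] replaced the Direct Cauchy Theorem by an absolute continuity assumption. They proved that the map is then one-to-one over almost every phase.

Parreau–Widom sets have positive length, so these results exclude all Cantor sets of length zero. For self-similar Cantor sets, Mantica [Ma] proposed an isospectral torus based on finite-gap approximation and studied it numerically.

### New results

Let $K\subset U$ be a compact neighbourhood of $\infty$, and write $\|M\|_K=\max_{z\in K}\|M(z)\|$.

**Theorem 1.** *Let $E$ be any regular compact set.*

*(a) There is $C=C(K,a,b)$ such that, for all $n$ and all $t>0$,*
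$$\lambda\{\beta:\ \log\|M_n\|_K>C(1+t\|h\|_{\ell^2})\}\le4e^{-t^2}.$$

*(b) If $\sum h_j^2=\infty$, then $\|M_n\|_K\to\infty$ in measure.*

*(c) If $\sum h_j<\infty$, then $\sup_{n,\beta}\|M_n\|_K<\infty$. Otherwise $\sup_n\|M_n\|_K=\infty$ for all $\beta$ in a dense $G_\delta$ set.*

The $\ell^1$ threshold in (c) is essentially Widom's [W], and is included for comparison with the $\ell^2$ threshold.

Call a gap $G=(l,r)$ **$c$-thick** if
$$\operatorname{cap}(E\cap[l-t,l])\ge ct,\qquad \operatorname{cap}(E\cap[r,r+t])\ge ct\qquad(0<t\le|G|/2).$$
Our hypothesis imposes the Parreau–Widom condition only on the remaining gaps:
$$\sum_{G_j\text{ not }c\text{-thick}}h_j<\infty\quad\text{for some }c>0. \tag{H}$$
Every regular Parreau–Widom set satisfies (H). So does every uniformly perfect set. Indeed, by [Po] uniform perfectness is equivalent to $\operatorname{cap}(E\cap[x-t,x+t])\ge ct$ for all $x\in E$ and $0<t\le b-a$, and then the sum in (H) is empty.

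Let $\Gamma_j$ be the circle of points $P_j=(x_j,\epsilon_j)\in\overline{G_j}\times\{\pm1\}$, with the two signs identified at the endpoints. A *divisor* is a point $D\in\mathcal D=\prod_j\Gamma_j$. Let $\omega(z,ds)$ be harmonic measure, and put $\omega_k(z)=\omega(z,E\cap[r_k,b])$. The Abel map is
$$\Psi_k(D)=\frac{1-\omega_k(\infty)}2+\frac12\sum_j\epsilon_j\big(\omega_k(x_j)-\omega_k(l_j)\big)\pmod 1. \tag{1.2}$$
Let $\mathbb P$ be the measure on $\mathcal D$ under which the $\epsilon_j$ are independent fair signs, independent of $(x_j)$, and $(x_1,\dots,x_m)$ has density $\det[\omega_k'(x_j)]_{j,k\le m}$ for each $m$. Its existence is checked below.

**Theorem 2.** *Assume (H). Then $\sum h_j^2<\infty$, and the following hold.*

*(a) The series (1.2) converge $\mathbb P$-almost surely, and $\Psi:(\mathcal D,\mathbb P)\to(\mathbb T^{\mathbb N},\lambda)$ is an isomorphism of probability spaces modulo null sets.*

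*(b) There is $M(z;\beta)$, independent of the enumeration of the gaps, such that $\|M_n-M\|_K\to0$ in measure for every $K$.*

*(c) For almost every $\beta$, the function $M$ solves the model problem on $E$ and $\det M=1$. All four entries of $M$ are outer functions in each half-plane.*

By Theorem 1(c), convergence for every phase is impossible outside the Parreau–Widom class. By Theorem 1(b), the condition $\sum h_j^2<\infty$ is necessary for Theorem 2(b). I do not claim that it is sufficient.

When $|E|=0$, problem (1.1) also has diagonal solutions. Theorem 2 identifies the solution selected by finite-gap approximation, and shows that it is not diagonal.

The product formulas of §2 are adapted from [SY]. For Parreau–Widom sets the determinant formula for $\mathbb P$ appears in [VY], and averaging over divisors by determinants goes back to [FFM]. The main new estimate is Proposition 7. It bounds the total mean-square influence of the phases on thick gaps, independently of the genus. Standard potential theory is used as in [Ra].

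## 2. Formulas for the parametrix

For a divisor $D$, let $\xi_D$ equal $\frac12$ on $E$, $1$ on each $(l_j,x_j)$, and $0$ on each $(x_j,r_j)$. Define
$$R_D(z)=\frac1{b-z}\exp\int_a^b\frac{\xi_D(t)\,dt}{t-z},\qquad
B(z)=\frac{\operatorname{cap}E}{z-b}\exp\Big(-\int\log\frac{z-s}{z-b}\,\omega(\infty,ds)\Big),$$
$$L(z,x)=g(x)+\int\log\frac{z-s}{z-x}\,\omega(x,ds)\qquad(x\in G_j).$$
Put $L(\cdot,x)=0$ if $x$ is an endpoint of a gap. These functions are analytic in $U$ and commute with complex conjugation. Moreover, $|B|=e^{-g}$ and $\operatorname{Re}L(z,x)=g(z,x)$. For $t\in G_k$ with $t\neq x$,
$$\arg B_+(t)=-\pi\omega_k(\infty),\qquad \operatorname{Im}L_+(t,x)=\pi\big(\omega_k(x)-\mathbf 1_{x>t}\big). \tag{2.1}$$
Whenever the series converges, put
$$\Lambda_D=\sum_j\epsilon_jL(\cdot,x_j),\qquad Z_D=\Lambda_D(\infty)=\sum_j\epsilon_jg(x_j),\qquad \kappa_D=\operatorname{cap}(E)e^{Z_D},$$
$$u_D=\big(-\operatorname{cap}(E)R_D/B\big)^{1/2}e^{(Z_D-\Lambda_D)/2},\qquad v_D=Be^{\Lambda_D}u_D, \tag{2.2}$$
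with the branch $u_D(\infty)=1$. Then $v_D=\kappa_D/z+O(z^{-2})$ and $u_Dv_D=-\kappa_DR_D$.

**From here to the end of §3, $E$ has finitely many gaps $G_1,\dots,G_n$.** Let
$$w(z)=\Big((z-a)(z-b)\prod_j(z-l_j)(z-r_j)\Big)^{1/2}\sim z^{n+1}.$$
Since $0\le\xi_D\le1$, the function $R_D$ is a Herglotz function, and
$$R_D(z)=-\frac{\prod_j(z-x_j)}{w(z)}=\int\frac{d\sigma_D(s)}{s-z}$$
for a probability measure $\sigma_D$ on $E$.

On the gaps, $\omega_k'=p_k/w$ with $\deg p_k<n$, and $g'=p_0/w$ with $p_0$ monic of degree $n$. The boundary values give $\int_{G_j}\omega_k'=\delta_{jk}$ and $\int_{G_j}g'=0$. Hence, if $\eta=p/w$ with $p=\theta z^n+\text{lower terms}$, then
$$\eta=\theta g'+\sum_k\Big(\int_{G_k}\eta\Big)\omega_k'. \tag{2.3}$$

For $m\le n$, let $\Psi^m:\Gamma_1\times\dots\times\Gamma_m\to\mathbb T^m$ be given by (1.2) with both $j$ and $k$ restricted to $\{1,\dots,m\}$.

**Lemma 3.** *The measure $\mathbb P$ exists. Each $\Psi^m$ is a diffeomorphism and carries the law of $(P_1,\dots,P_m)$ to Haar measure.*

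*Proof.* By Vandermonde's formula, on $\prod G_j$ we have
$$\det[\omega_k'(x_j)]_{j,k\le n}=\text{const}\cdot\frac{\prod_{i<j}|x_i-x_j|}{\prod_j|w(x_j)|}. \tag{2.4}$$
Integration in $x_j$ replaces the corresponding row by a unit vector. So (2.4) is a probability density with the required marginals.

Parametrize $\Gamma_j$ by $x_j=l_j+|G_j|\sin^2(\varphi_j/2)$ and $\epsilon_j=\operatorname{sgn}\sin\varphi_j$. In these coordinates $\mathbb P$ has a smooth, strictly positive density, and so do its marginals. Since
$$d\Psi_k^m=\tfrac12\sum_{j\le m}\omega_k'(x_j)\,\epsilon_j\,dx_j, \tag{2.5}$$
the Jacobian of $\Psi^m$ equals the marginal density. Thus $\Psi^m$ is a covering map whose Jacobian has integral one. Its degree is therefore one. ∎

**Lemma 4.** *Let $D=\Psi^{-1}(\beta)$ and $D'=\Psi^{-1}(-\beta)$. The solution of the model problem is*
$$M=\begin{pmatrix}u_D&iv_D\\-iv_{D'}&u_{D'}\end{pmatrix}. \tag{2.6}$$

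*Proof.* Drop the subscript $D$. Almost everywhere on $E$ we have $|B_+|=1$, $\operatorname{Re}\Lambda_+=0$ and $R_+\in i(0,\infty)$. Hence $|u_+|=|v_+|$ and $iu_+v_+>0$. This gives $iv_+=\overline{u_+}=u_-$, and by conjugation $u_+=-iv_-$.

On $G_k$, the function $R(t)$ has the sign of $t-x_k$. By (2.1),
$$\arg u_+^2\equiv\pi\mathbf 1_{t>x_k}+\pi\omega_k(\infty)-\pi\sum_j\epsilon_j\big(\omega_k(x_j)-\mathbf 1_{x_j>t}\big)\equiv-2\pi\Psi_k(D)\pmod{2\pi}.$$
Thus $u_+=e^{-2\pi i\beta_k}u_-$. Since $uv$ has no jump on $G_k$, also $v_+=e^{2\pi i\beta_k}v_-$. The same identities for $D'$ give the jumps of the second row.

Finally, $|u|^2=\kappa|R|e^{g-\operatorname{Re}\Lambda}$ and $|v|^2=\kappa|R|e^{-g+\operatorname{Re}\Lambda}$. So $u$ and $v$ are bounded near each $x_j\in G_j$, and have at most fourth-root singularities at the endpoints. ∎

## 3. Estimates independent of the genus

Put
$$I_k=\int_{G_k}|R_D(t)|\,dt,\qquad Q_k(z)=\frac{R_D(z)}{z-x_k}.$$
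The function $Q_k$ is positive on $G_k$ and does not depend on $x_k$. By (2.4), the law of $(x_1,\dots,x_n)$ is $Q_k(x_k)\,dx_k\,d\nu_k$, where $\nu_k$ is a finite measure in the other variables.

Fix all variables except $x_i$, and let $\phi$ be bounded on $G_i$. Then
$$\int_{G_i}\int_{G_i}\phi(t)\phi(x_i)\,R_D(t)\,Q_i(x_i)\,dt\,dx_i=0, \tag{3.1}$$
because $R_D(t)=(t-x_i)Q_i(t)$ makes the integrand antisymmetric. We use this identity three times.

**Lemma 5.** *We have $2h_k\le\mathbb EI_k\le4h_k$. Also $\mathbb P\{g(x_k)<\theta h_k\}\le\theta$ for $0<\theta<1$.*

*Proof.* The density of $x_k$ is $\omega_k'>0$. Fix $x_k=s$ and put $\eta_s(t)=\int R_D(t)Q_k(s)\,d\nu_k$. This function has the form $p/w$, where $p$ has leading coefficient $-\omega_k'(s)$, and it vanishes at $t=s$. By (3.1) with $\phi=1$, its integral over $G_i$ vanishes for $i\ne k$. Hence (2.3) gives
$$\eta_s(t)=g'(s)\omega_k'(t)-\omega_k'(s)g'(t).$$
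On $G_k$ the left side has the sign of $t-s$. So $g'/\omega_k'$ decreases, and $g$ is a concave function of $\omega_k$ on $G_k$. Since $\omega_k(x_k)$ is uniform on $[0,1]$, the second claim follows.

Next, $\int_{G_k}|g'|=2h_k$ and $\mathbb EI_k=\iint_{G_k^2}|\eta_s(t)|\,ds\,dt$. The triangle inequality gives the upper bound. The identity $\int_{G_k}\eta_s(t)\,ds=-g'(t)$ gives the lower bound. ∎

**Lemma 6.** *Suppose $d_k=\operatorname{dist}(x_k,E)>0$ for all $k$, and put $Y_k=|G_k|\,d_k^3\,R_D'(x_k)^2$. Then $\sum_kY_k\le4$.*

*Proof.* Since $R_D(x_k)=0$,
$$\int_{s<x_k}\frac{d\sigma_D(s)}{x_k-s}=\int_{t>x_k}\frac{d\sigma_D(t)}{t-x_k}=:F_k.$$
Therefore $d_kR_D'(x_k)\le2F_k$. If $s<x_k<t$ and $s,t\in E$, then $(x_k-s)(t-x_k)\ge d_k(t-s)/2$. Thus
$$Y_k\le4|G_k|d_kF_k^2\le8\iint_{s<x_k<t}\frac{|G_k|}{t-s}\,d\sigma_D(s)\,d\sigma_D(t).$$
The gaps between $s$ and $t$ have total length at most $t-s$, and $\iint_{s<t}d\sigma_D\,d\sigma_D\le\frac12$. Summing over $k$ proves the lemma. ∎

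**Proposition 7.** *There is a constant $C(c)$, depending only on $c$, such that*
$$\sum_{G_k\ c\text{-thick}}\mathbb EI_k^2\le C(c).$$

*Proof.* By Lemma 6, it suffices to prove $\mathbb EI_k^2\le C\,\mathbb EY_k$ for each $c$-thick gap. All constants in this proof depend only on $c$. Both sides are invariant under affine maps, so assume $G_k=(-1,1)$. Write $Q=Q_k$ and $\nu=\nu_k$, and put
$$q=\int_{-1}^1Q(t)\,dt,\qquad A=\int Q(0)^3\,d\nu.$$

*Step 1: reduction to an endpoint estimate.* We may compute $Q$ with $x_k=0$, which gives $Q(t)=\int\frac{d\sigma_D(s)}{s(s-t)}$. Since $|s|\ge1$ on $E$,
$$\tfrac12Q(0)\le Q(t)\le\frac{Q(0)}{1-|t|}\qquad(|t|<1). \tag{3.2}$$
For general $x_k$ we have $R_D'(x_k)=Q(x_k)$ and $I_k\le2q$. Therefore
$$\mathbb EY_k=2\iint(1-|t|)^3Q(t)^3\,dt\,d\nu\ge\frac A8,\qquad \mathbb EI_k^2\le4\int q^3\,d\nu.$$
Define $H(z)=A^{-1}\int zQ(z)Q(0)^2\,d\nu$. We claim that, for some $\gamma=\gamma(c)\in(0,1]$,
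$$H(t)/t\le C(1-|t|)^{\gamma-1}\qquad(0<|t|<1). \tag{3.3}$$
Given this, (3.2) yields $\int Q(t)^3\,d\nu\le CA(1-|t|)^{\gamma-3}$. Minkowski's inequality then gives
$$\Big(\int q^3\,d\nu\Big)^{1/3}\le CA^{1/3}\int_{-1}^1(1-|t|)^{\gamma/3-1}\,dt\le C'A^{1/3},$$
which proves the proposition.

For $|t|\le\frac12$, (3.3) follows from (3.2). By symmetry, it remains to treat $\frac12\le t<1$.

*Step 2: a subharmonic function.* The function $H$ is a positive mixture of functions $R_D$ with $x_k=0$. It satisfies $H(0)=0$ and $H'(0)=1$. Hence there is a positive measure $\tau$ on $E$ with
$$zH(z)=\int\frac{z^2\,d\tau(s)}{s(s-z)},\qquad\int\frac{d\tau(s)}{s^2}=1.$$
In the definition of $H$, the factor $Q(0)\,d\nu$ is the density (2.4) at $x_k=0$. For $i\ne k$, the remaining factor $Q(0)$ is $x_i$ times a quantity independent of $x_i$. So (3.1) with $\phi(t)=t$ gives
$$\int_{G_i}tH(t)\,dt=0\qquad(i\ne k).$$
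Define $W(z)=-\operatorname{Re}\int_1^z\zeta H(\zeta)\,d\zeta$ in the closed upper half-plane, and put $W(\bar z)=W(z)$. Since $H$ is a real polynomial divided by $w$, the function $W$ is continuous and is constant on each interval of $E$. The vanishing gap integrals show that $W=0$ on $E\cap[1,\infty)$.

Let $\Delta_\rho=\{|z-1|\le\rho\}$. For $s\in[1,2]$, use the identity
$$\frac{z^2}{s(s-z)}=\frac s{s-z}-\frac{s+z}s.$$
For the other $s\in E$, use the bound $|s-z|\ge|s|/4$ on $\Delta_{1/2}$. We obtain
$$W(z)=\int_{[1,2]}s\log|z-s|\,d\tau(s)+W_1(z)\qquad(z\in\Delta_{1/2}), \tag{3.4}$$
where $W_1$ is harmonic and its gradient is bounded by an absolute constant. In particular, $W$ is subharmonic there. Note also that $\int_{[1,2]}s\,d\tau\le8$.

Let $\mu$ be the equilibrium measure of $E\cap[1,\frac32]$. By thickness, $\int\log|z-s|\,d\mu(z)\ge\log(c/2)$ for every $s$. Integrating (3.4) against $\mu$ and using $\int W\,d\mu=0$ gives $W_1(1)\le C$. Hence $W\le C$ on $\Delta_{1/2}$.

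*Step 3: decay at the endpoint.* Let $0<\rho\le\frac1{10}$ and $F=E\cap[1,1+\rho]$. The Green function $g_F$ with pole at infinity is at least $\log(4\rho/\operatorname{cap}F)$ on $\partial\Delta_{5\rho}$. It is at most $\log(2\rho/\operatorname{cap}F)$ on $\Delta_\rho$. Compare $W$ with a multiple of $g_F$ on $\Delta_{5\rho}\setminus F$ by the maximum principle. Since $\operatorname{cap}F\ge c\rho$, we get
$$\max_{\Delta_\rho}W\le\frac{\log(2/c)}{\log(4/c)}\,\max_{\Delta_{5\rho}}W.$$
Iteration gives $W(t)\le C(1-t)^\gamma$ for $\frac12\le t<1$. On the other hand, $H$ is positive and increasing on $(0,1)$, so
$$W(t)=\int_t^1\zeta H(\zeta)\,d\zeta\ge\tfrac12(1-t)H(t).$$
This proves (3.3). ∎

The next lemma shows that $I_k$ controls the influence of the $k$th phase on the divisor.

**Lemma 8.** *Let $j\le m\le n$. Let $f$ be a smooth real function on $\Gamma_j$ that vanishes near both endpoints, and define $\Phi$ on $\mathbb T^m$ by $\Phi\circ\Psi^m=f(P_j)$. Then, for $k\le m$ and $p=1,2$,*
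$$\|\partial\Phi/\partial\beta_k\|_{L^p(\mathbb T^m)}\le C_f\,\|I_k+\delta_{jk}\|_{L^p(\mathbb P)},$$
*where $C_f$ depends only on $f$ and $b-a$.*

*Proof.* Fix $x_i\in G_i$ for $i\le m$, and set
$$\eta(t)=\mathbb E\big[Q_j(t)/Q_j(x_j)\ \big|\ x_1,\dots,x_m\big].$$
This is a polynomial of degree less than $n$ divided by $w$, and $\eta(x_i)=\delta_{ij}$ for $i\le m$.

For $i>m$, the quotient $Q_j(t)/Q_j(x_j)$ equals $R_D(t)/((t-x_j)(x_i-x_j))$ times a factor independent of $t$ and $x_i$. So (3.1) with $\phi(t)=1/(t-x_j)$ gives $\int_{G_i}\eta=0$. By (2.3),
$$\eta=\sum_{k\le m}y_k\omega_k',\qquad y_k=\int_{G_k}\eta.$$
Now (2.5) gives $\sum_ky_k\,d\Psi_k^m=\frac12\epsilon_j\,dx_j$. That is, $\partial x_j/\partial\beta_k=2\epsilon_jy_k$.

On the support of $f$ we have $\operatorname{dist}(x_j,E)\ge d$ for some $d>0$ depending only on $f$. The formula $Q_j(t)=\int\frac{d\sigma_D(s)}{(s-t)(s-x_j)}$ shows that $Q_j(x_j)\ge(b-a)^{-2}$, and that $|Q_j(t)|\le2/d^2$ for $|t-x_j|\le d/2$. For all other $t$ we have $|Q_j(t)|\le2|R_D(t)|/d$. Hence
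$$|y_k|\le\frac{2(b-a)^2}d\,\mathbb E[I_k+\delta_{jk}\mid x_1,\dots,x_m].$$
Lemma 3 and Jensen's inequality complete the proof. ∎

## 4. Proof of Theorem 1

We return to general $E$. A subscript $n$ marks objects attached to $E_n$, and $n=\infty$ refers to $E$.

By regularity and the maximum principle, $g_n\uparrow g$ and $\omega_{k,n}\to\omega_k$ uniformly. In particular, $h_{j,n}\uparrow h_j$ and $\operatorname{cap}E_n\downarrow\operatorname{cap}E$. Likewise, $B_n\to B$ and $L_n(\cdot,x)\to L(\cdot,x)$ locally uniformly in $U$.

For $x\in G_j$ and $k\ne j$ we have, uniformly in $\max(j,k)\le n\le\infty$,
$$\|L_n(\cdot,x)\|_K\le C_Kh_j,\qquad|\omega_{k,n}(x)-\omega_{k,n}(l_j)|\le C_kh_j. \tag{4.1}$$
Indeed, an analytic function $F$ with nonnegative real part satisfies $|F(z)|\le C|F(z_0)|$ on compact sets, by Harnack's inequality. Apply this to $L_n(\cdot,x)$ in $U$ with $z_0=\infty$ to get the first bound. Then apply it with $z_0=i$ to the continuation of $L_n(\cdot,x)$ from the upper half-plane to $U_k=(\mathbb C\setminus\mathbb R)\cup G_k$. This continuation is $O(h_j)$ locally uniformly in $U_k$, and (2.1) gives the second bound.

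The factor $\operatorname{cap}(E_n)R_{n,D}/B_n$ is bounded on $K$ in terms of $K,a,b$ alone, and $|B_n|\le1$. So Lemma 4 gives
$$\log\|M_n\|_K\le C+\|\Lambda_{n,D}\|_K+\|\Lambda_{n,D'}\|_K. \tag{4.2}$$
Write $Z_n(\beta)=Z_{n,D}$ for $D=\Psi_n^{-1}(\beta_1,\dots,\beta_n)$. Cauchy's estimate for the off-diagonal entries at infinity gives
$$\log\|M_n\|_K\ge\max\{Z_n(\beta),Z_n(-\beta)\}-C(K,E). \tag{4.3}$$

**(a)** Take an ellipse separating $K$ from $[a,b]$. Then $\|\Lambda_{n,D}\|_K\le C\int|\Lambda_{n,D}|\,d\varrho$, where $\varrho$ is harmonic measure on the ellipse seen from $\infty$. Condition on the $x_j$. By (4.1) and Hoeffding's inequality,
$$\mathbb E_n\exp\big(|\Lambda_{n,D}(z)|^2/(C\|h\|_{\ell^2})^2\big)\le2$$
for $z$ on the ellipse. By Jensen's inequality the same bound holds for $\|\Lambda_{n,D}\|_K$, with a larger $C$. Under $\lambda$, both $D$ and $D'$ have law $\mathbb P_n$. Markov's inequality and (4.2) prove (a).

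**(b)** Put $s_n=\sum_{j\le n}h_{j,n}^2$, so that $s_n\to\infty$. By Lemma 5 and Markov's inequality, with probability at least $1-2\theta$ the indices with $g_n(x_j)<\theta h_{j,n}$ contribute at most half of $s_n$. On that event $\sum g_n(x_j)^2\ge\theta^2s_n/2$. The numbers $g_n(x_j)$ are uniformly bounded. So the Berry–Esseen theorem, applied to the signs, shows that $|Z_n|\to\infty$ in measure.

The product $v_Dv_{D'}$ has a double zero at $\infty$ and no other zero in $U$. Also $1+v_Dv_{D'}=u_Du_{D'}\ne0$, since $\det M_n=1$. Thus $\sqrt{v_Dv_{D'}}$ is analytic in $U$, vanishes at $\infty$, and omits $\pm i$. Landau's theorem gives
$$\kappa_D\kappa_{D'}\le C(a,b). \tag{4.4}$$
Hence $S_n=Z_n(\beta)+Z_n(-\beta)$ is bounded above uniformly in $n$. It has mean zero, so it is bounded in $L^1(\lambda)$. The maximum in (4.3) is at least $|Z_n(\beta)|-|S_n|$, and therefore tends to infinity in measure.

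**(c)** The first claim follows from (4.1) and (4.2). Suppose $\sum h_j=\infty$, and prescribe $\beta_1,\dots,\beta_m$. For $m<j\le n$, choose $\epsilon_j=1$ and $x_j$ with $g_n(x_j)=h_{j,n}$. By Lemma 3 we can then choose $P_1,\dots,P_m$ so that the first $m$ phases are the prescribed ones. For this divisor,
$$Z_{n,D}\ge\sum_{m<j\le n}h_{j,n}-\sum_{j\le m}h_j\longrightarrow\infty.$$
So each open set $\{\sup_nZ_n>N\}$ is dense. Baire's theorem and (4.3) finish the proof. ∎

## 5. Proof of Theorem 2

A gap $G_k$ that is $c$-thick for $E$ is also $c$-thick for every $E_n$ with $n\ge k$. Lemma 5 and Proposition 7 therefore give, as $n\to\infty$,
$$\sum_{G_k\ c\text{-thick}}h_k^2\le C(c)\qquad\text{for every regular compact }E\subset\mathbb R. \tag{5.1}$$
Thus (H) implies $h\in\ell^2$. Let $\mathcal T$ be the set of indices of the $c$-thick gaps of $E$.

### Step 1: convergence in law

Under $\mathbb P_n$, the variable $x_j$ has distribution function $\omega_{j,n}$. These functions converge uniformly to the continuous function $\omega_j$, so no mass escapes to the endpoints of $G_j$. The densities $\det[\omega_{k,n}'(x_j)]_{j,k\le m}$ converge locally uniformly. Their limits are therefore consistent probability densities, and by Scheffé's lemma the convergence holds in total variation. This constructs $\mathbb P$.

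A series of Hilbert space vectors with independent fair signs converges almost surely if their squared norms are summable. Apply this conditionally on $(x_j)$, using (4.1). For series of analytic functions, apply it in the Bergman spaces of small discs. Almost surely, then:

* the series (1.2) converge;
* $\Lambda_D$ converges locally uniformly in $U$;
* for each $k$, the continued series $\sum_{j\ne k}\epsilon_jL(\cdot,x_j)$ converges locally uniformly in $U_k$.

The tails $\sum_{j>p}$ have mean square $O(\sum_{j>p}h_j^2)$, uniformly in $n\le\infty$. The same estimate shows that the sums do not depend on the enumeration, up to null sets. Truncating at $j=p$, letting $n\to\infty$, and then letting $p\to\infty$, we obtain
$$(D,\Psi_n^m(D),\Lambda_{n,D})\text{ under }\mathbb P_n\ \Longrightarrow\ (D,\Psi(D),\Lambda_D)\text{ under }\mathbb P \tag{5.2}$$
whenever $n\ge m\to\infty$. This is convergence in law in $\mathcal D\times\mathbb T^{\mathbb N}\times\mathcal O(U)$, where $\mathcal O(U)$ carries the topology of locally uniform convergence. Missing coordinates may be filled in arbitrarily. By Lemma 3, $\Psi$ carries $\mathbb P$ to $\lambda$.

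### Step 2: the phases determine the divisor

Choose a subsequence of $n$ along which $\mathbb E_nI_k^2\to e_k$ for every $k\in\mathcal T$. By Proposition 7 and Fatou's lemma, $\sum_{k\in\mathcal T}e_k<\infty$. For each $m$, choose $n(m)\ge m$ such that
$$\mathbb E_{n(m)}I_k^2\le e_k+2^{-k}\qquad(k\in\mathcal T,\ k\le m).$$
Fix $j$ and $f$ as in Lemma 8. For $m\ge j$, define $\Phi_m$ by $\Phi_m\circ\Psi_{n(m)}^m=f(P_j)$, and regard it as a function on $\mathbb T^{\mathbb N}$.

For $p\ge j$, let $\Pi_p$ denote averaging over all $\beta_k$ with $k>p$. Use the $L^1$ Poincaré inequality on the circle, one variable at a time, for $k\notin\mathcal T$. Use the $L^2$ Poincaré inequality on the torus, which follows from Parseval's identity, for $k\in\mathcal T$. Averaging contracts $L^1$, so Lemmas 5 and 8 give
$$\|\Phi_m-\Pi_p\Phi_m\|_{L^1}\le4C_f\sum_{k>p,\ k\notin\mathcal T}h_k+C_f\Big(\sum_{k>p,\ k\in\mathcal T}(e_k+2^{-k})\Big)^{1/2}.$$
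By (H), the right side tends to zero as $p\to\infty$, uniformly in $m$.

For fixed $p$, the same lemmas show that the functions $\Pi_p\Phi_m$ are bounded in $W^{1,1}(\mathbb T^p)$. By Rellich's theorem they form a precompact set in $L^1$. Hence $(\Phi_m)$ is precompact in $L^1(\lambda)$. It is also uniformly bounded, so a subsequence converges in $L^2(\lambda)$ to some $\Phi$.

By (5.2) and Lemma 3, for every trigonometric polynomial $\chi$,
$$\mathbb E\big[f(P_j)\chi(\Psi(D))\big]=\int\Phi\chi\,d\lambda,\qquad\mathbb Ef(P_j)^2=\int\Phi^2\,d\lambda.$$
The first identity says that $\Phi\circ\Psi=\mathbb E[f(P_j)\mid\Psi]$. The second says that this orthogonal projection preserves the norm of $f(P_j)$. Therefore $f(P_j)=\Phi(\Psi(D))$ almost surely.

Countably many such $f$ separate the points of $\Gamma_j$ other than the endpoints, and the endpoints have probability zero. So there is a measurable map $\mathsf D$ with $\mathsf D(\Psi(D))=D$ almost surely. Since $\Psi_*\mathbb P=\lambda$, also $\Psi(\mathsf D(\beta))=\beta$ almost everywhere. This proves (a).

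### Step 3: convergence of the parametrices

Define $M$ by (2.6), with $D=\mathsf D(\beta)$ and $D'=\mathsf D(-\beta)$. Let $X_n(\beta),X(\beta)\in\mathcal O(U)^2$ be the first rows of $M_n$ and $M$.

The function $R_D$ depends continuously on $D$. Also $R_{n,D}\to R_D$ in $\mathcal O(U)$ uniformly in $D$, because $\sum_{j>n}|G_j|\to0$. So (2.2) and (5.2) with $m=n$ show that $(\beta,X_n(\beta))$ converges in law to $(\beta,X(\beta))$.

It follows that, for each bounded continuous real function $\phi$ on $\mathcal O(U)^2$, we have $\phi(X_n)\to\phi(X)$ weakly in $L^2(\lambda)$, with convergence of norms. The convergence is therefore strong. Taking for $\phi$ the distances, in a bounded metric, to the points of a countable dense set shows that $X_n\to X$ in measure. Replacing $\beta$ by $-\beta$ handles the second row. This proves (b), and also that $\det M=1$ for almost every $\beta$.

### Step 4: the jump conditions

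By the convergence in $U_k$ from Step 1, the gap computation in Lemma 4 applies unchanged. To treat $E$, we first prove that
$$\sum_{j\in\mathcal T}\ \sup_{x\in G_j}\int_{\mathbb R}g(t,x)^2\,\frac{dt}{1+t^2}<\infty. \tag{5.3}$$

*Points with $\operatorname{dist}(t,G_j)<|G_j|$.* The function $g(t,x)$ is at most the Green function of the complement of $E\cap[r_j,r_j+|G_j|/2]$. Apply the formula for $\operatorname{Re}L$ to this smaller set. By thickness,
$$g(t,x)\le\log\frac3c+\log\frac{3|G_j|}{|t-x|}.$$
These points contribute $O(|G_j|)$ to the $j$th term, and $\sum|G_j|<\infty$.

*Points with $\operatorname{dist}(t,G_j)\ge|G_j|$.* We may assume $t\notin E$, since $g(t,x)=0$ on $E$. Let $T(z)=1/(t-z)$. On the interval concentric with $G_j$ and twice as long, $T'$ varies by a factor of at most $25$. Hence $T(G_j)$ is a $(c/25)$-thick gap of the regular compact set $T(E)$. Since $g(t,x)=g_{T(E)}(T(x),\infty)$, inequality (5.1) for $T(E)$ gives
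$$\sum_{j\in\mathcal T,\ \operatorname{dist}(t,G_j)\ge|G_j|}\ \sup_{x\in G_j}g(t,x)^2\le C(c/25).$$
This bound is uniform in $t$, so (5.3) follows.

In the upper half-plane, each $g(\cdot,x_j)$ is the Poisson integral of its boundary values. In particular, (4.1) and (H) give
$$\sum_{j\notin\mathcal T}\int_{\mathbb R}g(t,x_j)\,\frac{dt}{1+t^2}=\pi\sum_{j\notin\mathcal T}g(i,x_j)<\infty.$$
Together with (5.3), this shows that $\sum_j\epsilon_jg(t,x_j)$ converges almost surely in $L^1(dt/(1+t^2))$. Its sum vanishes on $E$, and its Poisson integral is $\operatorname{Re}\Lambda_D$. Thus $e^{\Lambda_D}$ is outer, and its boundary values have modulus one almost everywhere on $E$.

The functions $R_D$ and $B$ have bounded argument in each half-plane, so they are outer too. Hence $u_D$ and $v_D$ are outer. Finally, $|B_+|=1$ and $R_{D,+}\in i(0,\infty)$ almost everywhere on $E$. The first paragraph of the proof of Lemma 4 now gives the jump on $E$. This proves (c). ∎

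## 6. Recurrence coefficients

Write $M_n=I+M^{(1)}/z+M^{(2)}/z^2+\cdots$. The standard Riemann–Hilbert expressions for the recurrence coefficients are
$$\mathsf a_n(\beta)=\big(M^{(1)}_{12}M^{(1)}_{21}\big)^{1/2},\qquad \mathsf b_n(\beta)=M^{(2)}_{12}/M^{(1)}_{12}+M^{(1)}_{11}.$$
Sampled along the rotation by $(\omega_{k,n}(\infty))_{k\le n}$, they give the Jacobi matrices of the isospectral torus of $E_n$.

**Corollary 9.** *Under (H), the functions $\mathsf a_n$ and $\mathsf b_n$ converge in $L^p(\lambda)$ for every $p<\infty$, and $\lim\mathsf a_n>0$ almost everywhere. In particular, all their Fourier coefficients converge.*

*Proof.* We have $\mathsf a_n^2=\kappa_D\kappa_{D'}$, which is uniformly bounded by (4.4). Expanding $u_Dv_D=-\kappa_DR_D$ at infinity gives $\mathsf b_n=\int s\,d\sigma_D\in[a,b]$. For the limit $M$, both $\kappa_D$ and $\kappa_{D'}$ are positive almost everywhere. So Theorem 2(b) gives convergence in measure, and bounded convergence finishes the proof. ∎

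For the self-similar Cantor sets studied numerically in [Ma], this proves that the finite-gap isospectral tori have a limit in the $L^p$ sense.

## References

[DKMVZ] P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides, X. Zhou, *Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory*, Comm. Pure Appl. Math. 52 (1999), 1335–1425.

[FFM] H. Flaschka, M. G. Forest, D. W. McLaughlin, *Multiphase averaging and the inverse spectral solution of the Korteweg–de Vries equation*, Comm. Pure Appl. Math. 33 (1980), 739–784.

[KM] A. Kuijlaars, M. Y. Mo, *The global parametrix in the Riemann–Hilbert steepest descent analysis for orthogonal polynomials*, arXiv, September 2009.

[Ko] D. Korotkin, *Solution of matrix Riemann–Hilbert problems with quasi-permutation monodromy matrices*, Math. Ann. 329 (2004), 335–364.

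[La] S. Lahiry, *Matrix Szegő function and matrix orthogonal polynomials for multiple cuts*, arXiv:2608.11043.

[Ma] G. Mantica, *Numerical computation of the isospectral torus of finite gap sets and of IFS Cantor sets*, arXiv:1503.03801.

[Po] Ch. Pommerenke, *Uniformly perfect sets and the Poincaré metric*, Arch. Math. 32 (1979), 192–199.

[Ra] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[SY] M. Sodin, P. Yuditskii, *Almost periodic Jacobi matrices with homogeneous spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions*, J. Geom. Anal. 7 (1997), 387–435.

[VY] A. Volberg, P. Yuditskii, *Kotani–Last problem and Hardy spaces on surfaces of Widom type*, Invent. Math. 197 (2014), 683–740; arXiv:1210.7069.

[W] H. Widom, *$H_p$ sections of vector bundles over Riemann surfaces*, Ann. of Math. 94 (1971), 304–324.
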